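\documentclass[12pt,letterpaper]{amsart}

\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{remark}{Remark}

\def\CC{\mathbb{C}}
\def\RR{\mathbb{R}}
\def\DD{\mathbb{D}}
\def\TT{\mathbb{T}}
\def\SL{\mathcal{S}_{Lh}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[logharmonic mappings]{On the Koebe constant for univalent logharmonic mappings of the disk}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove the $1/e^2$ covering conjecture: the range of every normalized univalent logharmonic mapping of the unit disk contains the disk $|w|<1/e^2$. The only extremal mappings are the rotations of the logharmonic Koebe mapping. We also obtain sharp estimates on growth and answer a question on the inner mapping radius.
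\end{abstract}

\maketitle

\section{Introduction}

Let $\DD$ be the unit disk and $\TT$ its boundary. A mapping $f$ of $\DD$ is \emph{logharmonic} if it solves the nonlinear elliptic equation
\begin{equation}\label{eq:pde}
\overline{f_{\bar z}}=\omega\,\frac{\bar f}{f}\,f_z ,
\end{equation}
where $\omega$ is analytic and $|\omega|<1$. The class $\SL$ consists of the univalent solutions of the form
\begin{equation}\label{eq:form}
f(z)=z\,h(z)\,\overline{g(z)},\qquad
h(z)=\exp\sum_{n=1}^\infty a_nz^n,\quad g(z)=\exp\sum_{n=1}^\infty b_nz^n .
\end{equation}
When $g\equiv1$ these are the classical normalized univalent functions. Our concern is the covering radius
$$
d(f)=\sup\{t:\ f(\DD)\supset\{|w|<t\}\}.
$$

The theory of these mappings goes back to Abdulhadi and Bshouty \cite{AB}, who proved that $d(f)\ge 1/16$ in $\SL$; see \cite{AA} for a survey. The \emph{logharmonic Koebe mapping}
\begin{equation}\label{eq:koebe}
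f_0(z)=z\,\frac{1-\bar z}{1-z}\,\exp\Big(\re\frac{4z}{1-z}\Big)
\end{equation}
takes $\DD$ onto $\CC\setminus(-\infty,-1/e^2]$, so the best constant lies between $1/16=0.0625$ and $1/e^2=0.135\ldots$. Among starlike mappings $f_0$ is known to be extremal for covering and for growth (see \cite{AH}, \cite{AM}). The assertion that
$$
d(f)\ge 1/e^2\qquad\text{for all } f\in\SL
$$
is the \emph{$1/e^2$ covering conjecture}, as stated by Liu and Ponnusamy \cite[\S5, Conjecture 2]{LP2}. The corresponding conjecture of Clunie and Sheil-Small \cite{CS} for harmonic mappings, in which the constant is $1/6$, was recently proved by Zhong \cite{Z} through an analysis of Poisson integrals of step functions.

We shall prove the $1/e^2$ covering conjecture and determine the cases of equality (Theorem \ref{thm:main} in Section 2). The proof is short and does not depend on \cite{Z}. Univalence fixes the sign of the radial derivative of $|f|$ at a point of minimum modulus. This bounds the angular derivative of a certain function with positive real part, and hence the mass of its Herglotz measure. Passing to an extremal point on a circle is the device of Jack's lemma \cite{J}, \cite{MM}, and the boundary estimate is a form of Julia's lemma.

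The same argument gives the sharp growth theorem in the full class $\SL$, the sharp bound $|a_n+b_n|\le4$, and the sharp covering theorem for bounded mappings. It also applies to harmonic mappings of the exterior of the disk. Section 3 contains the extremal mappings and an example which answers a question from \cite{LP1} on the inner mapping radius. The conjectured bounds for $|a_n|$ and $|b_n|$ separately are not proved here, and are discussed in Section 4.

\section{Estimates on Covering and Growth}

By a rotation of $f$ we mean a mapping $e^{-i\alpha}f(e^{i\alpha}z)$ with $\alpha$ real. Rotations preserve $\SL$ and the covering radius.

\begin{thm}\label{thm:main}
If $f\in\SL$, then
\begin{equation}\label{eq:main}
d(f)\ge 1/e^2 ,
\end{equation}
with equality if and only if $f$ is a rotation of $f_0$.
\end{thm}

We work with the analytic functions
$$
\psi=\log(hg)=\sum_{n=1}^\infty(a_n+b_n)z^n,\qquad
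\chi=\log(h/g)=\sum_{n=1}^\infty(a_n-b_n)z^n,
$$
in terms of which
\begin{equation}\label{eq:uv}
u:=\log|f|=\re(\log z+\psi),\qquad v:=\arg f=\im(\log z+\chi).
\end{equation}
For a mapping of the form (\ref{eq:form}), equation (\ref{eq:pde}) reads $zg'/g=\omega\,(1+zh'/h)$. Thus $\omega(0)=0$, and (\ref{eq:pde}) is equivalent to
\begin{equation}\label{eq:q}
1+z\chi'=q\,(1+z\psi'),\qquad q:=\frac{1-\omega}{1+\omega},
\end{equation}
where $\re q>0$ and $q(0)=1$.

\subsection{Proof of Theorem \ref{thm:main}}

The main step is a representation for $\psi$.

\begin{lemma}\label{lem:rep}
Let $f\in\SL$ and $d=d(f)$. Then $\log d=\inf_{\DD}\re\psi$, and $\re\psi-\log d$ is the Poisson integral of a nonnegative measure $\mu$ on $\TT$, so that
\begin{equation}\label{eq:rep}
\psi(z)=\int_\TT\frac{2z}{x-z}\,d\mu(x),\qquad \mu(\TT)=\log\frac1d .
\end{equation}
Moreover, there is a point $\zeta\in\TT$ for which
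\begin{equation}\label{eq:julia}
\int_\TT\frac{2\,d\mu(x)}{|x-\zeta|^2}\le1 .
\end{equation}
\end{lemma}

\begin{proof}[Proof of Lemma]
For $0<r<1$ let $m(r)$ be the minimum of $|f|$ on $|z|=r$, attained at $z_r=r\zeta_r$. Since $f$ is a homeomorphism onto an open set, the image of $\{|z|<r\}$ is a domain which contains $0$ and is bounded by the image of $\{|z|=r\}$. Hence $\{|w|<m(r)\}$ is the largest disk about $0$ in this domain. These domains exhaust $f(\DD)$, so $m(r)\to d$ as $r\to1$.

We claim that, with $z=\rho e^{i\theta}$,
\begin{equation}\label{eq:sign}
\frac{\partial u}{\partial\rho}(z_r)\ge0 .
\end{equation}
If not, then $\partial u/\partial\rho<0$ near $z_r$, and every point $\rho e^{i\theta}$ close to $z_r$ with $\rho<r$ satisfies
$$
u(\rho e^{i\theta})>u(re^{i\theta})\ge u(z_r).
$$
However, for $0<t<1$ the points $f^{-1}(tf(z_r))$ lie in $\{|z|<r\}$, they tend to $z_r$ as $t\to1$, and at them $u=u(z_r)+\log t<u(z_r)$. This contradiction proves (\ref{eq:sign}).

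Now put
$$
p_r(z)=\re\psi(rz)-\log\frac{m(r)}{r},\qquad
d\mu_r=p_r(e^{i\theta})\,\frac{d\theta}{2\pi}.
$$
The function $p_r$ is harmonic in a neighborhood of $\overline\DD$, is nonnegative on $\overline\DD$, and vanishes at $\zeta_r$. In particular $\log(r/m(r))=p_r(0)\ge0$, so that $0<d\le1$. By (\ref{eq:uv}),
$$
u(tz_r)=\log t+\log m(r)+p_r(t\zeta_r).
$$
Therefore (\ref{eq:sign}), the Poisson formula and Fatou's lemma give
\begin{equation}\label{eq:juliar}
1\ge\lim_{t\to1^-}\frac{p_r(t\zeta_r)}{1-t}
=\lim_{t\to1^-}\int_\TT\frac{(1+t)\,d\mu_r(x)}{|x-t\zeta_r|^2}
\ge\int_\TT\frac{2\,d\mu_r(x)}{|x-\zeta_r|^2}.
\end{equation}

Since $\log(m(r)/r)$ is the minimum of $\re\psi$ on $|z|\le r$, letting $r\to1$ shows that $\log d=\inf\re\psi$. The masses $\mu_r(\TT)=p_r(0)$ tend to $\log(1/d)$. Choose a sequence $r\to1$ along which $\zeta_r\to\zeta$ and $\mu_r\to\mu$ weakly. The Poisson integral of $\mu$ is $\lim p_r=\re\psi-\log d$, and since $\psi(0)=0$ this gives (\ref{eq:rep}).

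For each $N$ the function $\min\{N,2|x-y|^{-2}\}$ is continuous on $\TT\times\TT$. We may thus pass to the limit in (\ref{eq:juliar}) to obtain
$$
\int_\TT\min\{N,2|x-\zeta|^{-2}\}\,d\mu(x)\le1,
$$
and (\ref{eq:julia}) follows as $N\to\infty$.
\end{proof}

Since $|x-\zeta|\le2$ on $\TT$, the lemma yields
\begin{equation}\label{eq:mass}
\log\frac1{d(f)}=\mu(\TT)\le\int_\TT\frac{4\,d\mu(x)}{|x-\zeta|^2}\le2,
\end{equation}
which is (\ref{eq:main}). For $f_0$ we have $\psi=4z/(1-z)$ and $\inf\re\psi=-2$, so equality holds for $f_0$ and its rotations.

Suppose conversely that $d(f)=1/e^2$. Equality in (\ref{eq:mass}) forces $\mu$ to be a mass $2$ at the point $-\zeta$. After a rotation we may assume that $-\zeta=1$, so that
$$
\psi(z)=\frac{4z}{1-z},\qquad 1+z\psi'(z)=W^2,\qquad W=\xi+i\eta:=\frac{1+z}{1-z}.
$$
This determines $|f|$. To determine $\arg f$ we must find $q$, and for this we use univalence on the level curves of $|f|$.

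Regard all functions as functions of $W$ in the right halfplane. Since $\re q>0$, and $q=1$ at $W=1$, there are a constant $a\ge0$ and a nonnegative measure $\sigma$ on $\RR$ such that
\begin{equation}\label{eq:herglotz}
\re q=a\xi+\int_\RR\frac{\xi\,d\sigma(t)}{\xi^2+(\eta-t)^2},
\qquad a+\int_\RR\frac{d\sigma(t)}{1+t^2}=1 .
\end{equation}
For $\xi\ge2$ we have $u=\re U$, where
$$
U=\log\frac{W-1}{W+1}+2W-2,\qquad \frac{dU}{dW}=2+\frac{2}{W^2-1}.
$$
In this region $\partial u/\partial\xi\ge4/3$ and $-\log3\le u-(2\xi-2)<0$. Hence for each $s\ge2$ the equation $u=2s-2$ defines there a smooth curve
$$
\Gamma_s:\quad \xi=\xi_s(\eta),\quad -\infty<\eta<\infty,\qquad s<\xi_s(\eta)<s+1 .
$$

Along $\Gamma_s$ the differential $dU$ is purely imaginary and does not vanish. By (\ref{eq:uv}) and (\ref{eq:q}), with a suitable orientation of $\Gamma_s$,
$$
dv=\im(q\,dU)=\re q\,|dU|.
$$
Thus $|f|$ is constant and $\arg f$ is strictly increasing along $\Gamma_s$. Since $f$ is univalent, the total increase of $\arg f$ is at most $2\pi$. On the other hand, (\ref{eq:herglotz}) shows that $\xi\re q$ increases with $\xi$ when $\eta$ is fixed. Consequently
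$$
2\pi\ge\int_{\Gamma_s}\re q\,|dU|
\ge\frac{s}{s+1}\Big(2-\frac{2}{s^2-1}\Big)\int_{-\infty}^{\infty}\re q(s+i\eta)\,d\eta .
$$
The last integral is infinite if $a>0$, and equals $\pi\sigma(\RR)$ if $a=0$. Letting $s\to\infty$, we find that $a=0$ and
$$
\sigma(\RR)\le1=\int_\RR\frac{d\sigma(t)}{1+t^2}.
$$
So $\sigma$ is the unit mass at $0$, and $q=1/W$. Now (\ref{eq:q}) gives $1+z\chi'=W$, that is, $\chi=-2\log(1-z)$. By (\ref{eq:uv}), $f=f_0$, and Theorem \ref{thm:main} is proved. \qed

\begin{remark}
\rm If $\omega(0)$ is unrestricted, a normalized univalent solution of (\ref{eq:pde}) vanishing at $0$ has the form $f=z|z|^{2\beta}h\bar g$, with $\re\beta>-1/2$ and $h,g$ as in (\ref{eq:form}); see \cite{AB}. The homeomorphism $w\mapsto w|w|^{2\beta}$ is real linear and sense-preserving in the variable $\log w$, so $f=F|F|^{2\beta}$ for some $F\in\SL$. Hence $d(f)\ge e^{-2(1+2\re\beta)}$, with equality only when $F$ is a rotation of $f_0$.
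\end{remark}

\subsection{Growth and coefficients}

\begin{prop}\label{prop:growth}
If $f\in\SL$, then $\log(hg)$ is subordinate to $4z/(1-z)$. For $0<|z|=r<1$,
\begin{equation}\label{eq:growth}
r\exp\Big(\frac{-4r}{1+r}\Big)\le|f(z)|\le r\exp\Big(\frac{4r}{1-r}\Big),
\qquad
\big|\nabla\log|f(z)|\big|\le\frac1r\Big(\frac{1+r}{1-r}\Big)^2,
\end{equation}
and for $n\ge1$,
\begin{equation}\label{eq:coef}
|a_n+b_n|\le4 .
\end{equation}
Each of these inequalities is sharp, and equality occurs only for rotations of $f_0$.
\end{prop}

\begin{proof}
We have $\psi(0)=0$ and $\re\psi>-2$, which is the stated subordination. Put $c=\log(1/d(f))$. From (\ref{eq:rep}),
$$
-\frac{2cr}{1+r}\le\re\psi(z)\le\frac{2cr}{1-r},\qquad
|z\psi'(z)|\le\frac{2cr}{(1-r)^2},\qquad |a_n+b_n|\le2c .
$$
Since $c\le2$ and $|\nabla u|=|1+z\psi'|/r$, we obtain (\ref{eq:growth}) and (\ref{eq:coef}). Equality in any of them requires $c=2$, and then Theorem \ref{thm:main} applies. For $f_0$, equality holds in (\ref{eq:coef}) for all $n$, and in each part of (\ref{eq:growth}) at $z=r$ or $z=-r$.
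\end{proof}

\subsection{Bounded mappings}

The next result is the logharmonic counterpart of Pick's covering theorem. The function $(\pi-\tau)\cot(\tau/2)$ decreases from $\infty$ to $0$ on $(0,\pi)$, so each $M>1$ determines a unique $\tau\in(0,\pi)$ with
\begin{equation}\label{eq:tau}
(\pi-\tau)\cot\frac\tau2=\log M .
\end{equation}

\begin{prop}\label{prop:bounded}
If $f\in\SL$ and $|f|<M$, then
$$
d(f)\ge\exp\Big(-\tau\cot\frac\tau2\Big).
$$
The bound is sharp for every $M>1$.
\end{prop}

\begin{proof}
Put $c=\log(1/d(f))$ and $T=c+\log M$. We may assume that $c>0$ and, after a rotation, that $\zeta=-1$ in Lemma \ref{lem:rep}. The maximum principle gives $\re\psi\le\log M$. Hence $d\mu=p\,d\theta/2\pi$, where $0\le p\le T$ and $p$ has mean value $c$.

Let $\alpha=\pi c/T$, so that $0<\alpha<\pi$. The kernel in (\ref{eq:julia}) is $1/(2\cos^2(\theta/2))$, which increases with $|\theta|$ on $(-\pi,\pi)$. Among all such $p$, the integral is therefore smallest when $p=T$ for $|\theta|<\alpha$ and $p=0$ elsewhere. Thus
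$$
1\ge\frac{T}{2\pi}\int_{-\alpha}^{\alpha}\frac{d\theta}{2\cos^2(\theta/2)}=\frac T\pi\tan\frac\alpha2 .
$$
It follows that $\log M=T(\pi-\alpha)/\pi\le(\pi-\alpha)\cot(\alpha/2)$, and so $\alpha\le\tau$ by (\ref{eq:tau}). Finally,
$$
c=\frac{\alpha}{\pi-\alpha}\log M\le\frac{\tau}{\pi-\tau}\log M=\tau\cot\frac\tau2 .
$$
An extremal mapping is given in \S\ref{sec:extremal}.
\end{proof}

\subsection{Harmonic mappings of the exterior of the disk}

Hengartner and Schober \cite{HS} studied the sense-preserving univalent harmonic mappings of $\{|z|>1\}$ of the form
\begin{equation}\label{eq:ext}
F(z)=z+\sum_{n=1}^\infty\alpha_nz^{-n}+\overline{\sum_{n=1}^\infty\beta_nz^{-n}}+A\log|z| .
\end{equation}
For the subclass with real boundary values, the following bound and its extremal mapping are theirs. The argument of Lemma \ref{lem:rep} needs no restriction on the boundary values.

\begin{prop}\label{prop:ext}
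The set omitted by a univalent mapping (\ref{eq:ext}) has diameter at most $2\pi$, and this is sharp.
\end{prop}

\begin{proof}
The class is invariant under rotations, so it suffices to bound the horizontal width of the omitted set. By considering $F(Rz)/R$ and letting $R\downarrow1$, we may assume that $F$ is harmonic and univalent in a neighborhood of $\{|z|\ge1\}$. The omitted set is then the closed Jordan domain bounded by $F(\TT)$. Write
$$
\re F=\re(z-1/z)+a\log|z|+p,
$$
where $a=\re A$ and $p$ is harmonic for $1\le|z|\le\infty$. On $\TT$ we have $p=\re F$. Let $c_+>c_-$ be its maximum and minimum there, attained at $\zeta_+$ and $\zeta_-$.

The halfplanes $\re w>c_+$ and $\re w<c_-$ lie in the image of $\{|z|>1\}$. Just as in the proof of (\ref{eq:sign}), the radial derivative of $\re F$ is therefore nonnegative at $\zeta_+$ and nonpositive at $\zeta_-$. Put $K_\pm(\theta)=2|e^{i\theta}-\zeta_\pm|^{-2}$. The computation (\ref{eq:juliar}), applied to $c_+-p(1/\bar z)$ and to $p(1/\bar z)-c_-$, gives
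$$
\int_0^{2\pi}(c_+-p)K_+\frac{d\theta}{2\pi}\le2\re\zeta_++a,\qquad
\int_0^{2\pi}(p-c_-)K_-\frac{d\theta}{2\pi}\le-2\re\zeta_--a .
$$
Let $\delta\in(0,\pi]$ be the angle between $\zeta_+$ and $\zeta_-$. Adding the two inequalities, we get
$$
(c_+-c_-)\int_0^{2\pi}\min(K_+,K_-)\,\frac{d\theta}{2\pi}\le2|\zeta_+-\zeta_-|=4\sin\frac\delta2 .
$$
The integral on the left equals
$$
\frac1\pi\int_{\delta/2}^{\pi+\delta/2}\frac{dt}{2\sin^2(t/2)}=\frac{2}{\pi\sin(\delta/2)} .
$$
Hence $c_+-c_-\le2\pi\sin^2(\delta/2)\le2\pi$. Sharpness is shown in \S\ref{sec:extremal}.
\end{proof}

\section{Examples}

Our logharmonic examples come from the correspondence with analytic starlike functions due to Abdulhadi and Hengartner \cite{AH}. We recall the case that we need. Let $Q$ be analytic in $\DD$ with $\re Q>0$ and $Q(0)=1$, and again write $W=(1+z)/(1-z)$. Define $\psi$ and $\chi$, vanishing at $0$, and then $f$, by
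\begin{equation}\label{eq:constr}
1+z\chi'=Q,\qquad 1+z\psi'=WQ,\qquad f=z\exp(\re\psi+i\im\chi).
\end{equation}
Then $f$ has the form (\ref{eq:form}) and satisfies (\ref{eq:q}) with $\omega(z)=z$. The analytic function $\varphi=ze^{\chi}$ is univalent and starlike, and $\arg f=\arg\varphi$. Along the preimage under $\varphi$ of a ray from the origin,
\begin{equation}\label{eq:ray}
d\log|f|=\re W\;d\log|\varphi| ,
\end{equation}
so $|f|$ is strictly increasing there. Thus $f$ is univalent, and $f\in\SL$.

\subsection{Extremal mappings}\label{sec:extremal}

The choice $Q=W$ gives $f_0$. For Proposition \ref{prop:bounded}, take
$$
Q(z)=\frac{1-z^2}{1-2z\cos\tau+z^2},\qquad\text{so that}\qquad
\psi(z)=2\cot\frac\tau2\,\sum_{n=1}^\infty\frac{\sin n\tau}{n}\,z^n .
$$
Then $\re\psi$ is the Poisson integral of the function equal to $(\pi-\tau)\cot(\tau/2)$ for $|\theta|<\tau$ and to $-\tau\cot(\tau/2)$ on the rest of $\TT$. By (\ref{eq:tau}) we have $|f|<M$, and by Lemma \ref{lem:rep} we have $\log d(f)=-\tau\cot(\tau/2)$.

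For Proposition \ref{prop:ext}, take
$$
F=\re U+i\im V,\qquad U=z-\frac1z+4\arctan\frac1z,\qquad V=z+\frac1z .
$$
Here $V$ maps $\{|z|>1\}$ conformally onto $\CC\setminus[-2,2]$, and $U'/V'=(z^2-1)/(z^2+1)$ has positive real part. So $\re U$ is strictly increasing along horizontal lines in the $V$-plane. The two real rays are carried to $(\pi,\infty)$ and $(-\infty,-\pi)$. Hence $F$ is univalent and omits $[-\pi,\pi]$.

\subsection{The inner mapping radius}\label{sec:inner}

For $f\in\SL$ let $\rho_0(f)$ be the conformal radius of $f(\DD)$ at the origin. It equals $4$ for the analytic Koebe function and $4/e^2$ for $f_0$. Liu and Ponnusamy \cite{LP1} asked whether
$$
4/e^2\le\rho_0(f)\le4\qquad\text{for all } f\in\SL .
$$
The upper bound holds, since $\rho_0(f)\le4d(f)$ by Koebe's theorem and $d(f)\le1$ by (\ref{eq:rep}). We show that the lower bound fails.

Let $0<\lambda<1$, and let $f_\lambda$ be given by (\ref{eq:constr}) with $Q=\lambda W+(1-\lambda)/W$. Then
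$$
\psi=\frac{4\lambda z}{1-z},\qquad \varphi=\frac{z}{(1+z)^2}\,W^{2\lambda}.
$$
The function $\varphi$ maps $\DD$ onto the plane with two radial slits, lying on the rays $\arg w=\pm\pi\lambda$. As $z\to1$ we have $\varphi\to\infty$ and $\limsup|\arg\varphi|\le\pi\lambda$. Therefore, if $\pi\lambda\le|\alpha|\le\pi$, the preimage of the ray $\arg w=\alpha$ approaches $\TT$ while staying away from $z=1$. Along it, $|f_\lambda|$ increases by (\ref{eq:ray}), and its limit is $e^{-2\lambda}$, because $\re\psi=-2\lambda$ on $\TT\setminus\{1\}$. Thus
\begin{equation}\label{eq:incl}
f_\lambda(\DD)\subset e^{-2\lambda}D_\lambda,\qquad D_\lambda:=\DD\cup\{w:|\arg w|<\pi\lambda\}.
\end{equation}

To find the conformal radius of $D_\lambda$, let $\Phi(z)=z+\cdots$ be the starlike function with
$$
\frac{z\Phi'(z)}{\Phi(z)}=\Big(1+\frac{4\lambda^2z}{(1-z)^2}\Big)^{1/2}.
$$
On $\TT$ the expression in parentheses is $1-\lambda^2/\sin^2(\theta/2)$. So $|\Phi|$ is constant on the arc where $|\sin(\theta/2)|>\lambda$, and $\arg\Phi$ is constant on each of the two remaining arcs of $\TT\setminus\{1\}$. Near $z=1$ we have $\Phi(z)\sim C(1-z)^{-2\lambda}$ with $C>0$. Hence $\Phi(\DD)=|\Phi(-1)|\,D_\lambda$, and $D_\lambda$ has conformal radius $e^{I(\lambda)}$, where $I(\lambda)=-\log|\Phi(-1)|$. Integrating along the negative axis and substituting $s=4r/(1+r)^2$, we find
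$$
I(\lambda)=\int_0^1\frac{1-\sqrt{1-\lambda^2s}}{s\sqrt{1-s}}\,ds,\qquad
I'(\lambda)=\int_0^1\frac{\lambda\,ds}{\sqrt{(1-s)(1-\lambda^2s)}}=\log\frac{1+\lambda}{1-\lambda}.
$$
Since $I(0)=0$,
$$
I(\lambda)=\log(1-\lambda^2)+\lambda\log\frac{1+\lambda}{1-\lambda}.
$$
By (\ref{eq:incl}), $\rho_0(f_\lambda)\le e^{I(\lambda)-2\lambda}$. For $\lambda=\tanh1$ this gives
$$
\rho_0(f_\lambda)\le1-\lambda^2=\frac{4}{(e+e^{-1})^2}<\frac4{e^2}.
$$

\section{Problems and conjectures}

\quad I. The coefficients of $f_0$ are $a_n=2+1/n$ and $b_n=2-1/n$. The companion to the covering conjecture \cite[\S5, Conjecture 1]{LP2} proposes these as bounds in $\SL$, together with $|a_n-b_n|\le2/n$. The last inequality fails already for $g\equiv1$ and $n=2$, where the Fekete--Szeg\H{o} theorem \cite[\S3.8]{D} gives the sharp bound $1+2e^{-2}$. The other two would imply (\ref{eq:coef}). Our method does not reach them, since it controls $|f|$ and not $\arg f$.

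{\bf Problem 1.} Do $|a_n|\le2+1/n$ and $|b_n|\le2-1/n$ hold throughout $\SL$?
\vskip .1truein

\quad II. By Theorem \ref{thm:main} and \S\ref{sec:inner}, the infimum of $\rho_0$ over $\SL$ lies between $1/e^2$ and $4/(e+e^{-1})^2=0.419\ldots$.

{\bf Problem 2.} What is the value of this infimum?
\vskip .1truein

\quad III. Proposition \ref{prop:growth} bounds the gradient of $\log|f|$ only from above. The values of $f_0$ on the negative axis suggest a matching bound from below.

{\bf Problem 3.} Does every $f\in\SL$ satisfy
$$
\big|\nabla\log|f(z)|\big|\ge\frac1r\Big(\frac{1-r}{1+r}\Big)^2\qquad(|z|=r)\,?
$$

\end{document}
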